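\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb, amsmath, amsthm, enumerate, array, mathrsfs, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}{Definition}
\newtheorem{step}{Step}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\Qo}{\mathscr{Q}^{\circ}}
\newcommand{\Qs}{\mathscr{Q}^{\mathrm{s}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\ts}{\otimes}
\newcommand{\tra}{{\mathrm{t}}}
\newcommand{\xr}{\xrightarrow}
\DeclareMathOperator{\GL}{GL}
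\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\Db}{D^b}

\begin{document}

\title[Instanton monads via universal extensions]
{Monads for instanton bundles on Fano threefolds \\ via universal extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Instanton bundles, monads, Fano threefolds, universal extensions}
\subjclass[2020]{Primary 14J60, 14D20, 14J45.}

\begin{abstract}
  We give a short proof of Faenzi's description of instanton bundles and
  their moduli by self-dual monads, on Fano threefolds of Picard number
  one with trivial intermediate Jacobian. It treats the four classes of
  threefolds together, and rests on one vanishing lemma and two universal
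  extensions.

  On the Del Pezzo threefold of degree $5$ an open condition has to be
  added to the original statement, and we show that this cannot be
  avoided. The bundles that show it also lead to a short proof, with no
  induction, of the existence of instantons on all Del Pezzo threefolds
  of Picard number one.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $X$ be a smooth complex Fano threefold whose Picard group is generated
by the ample class $H_X$, and write:
\[
K_X=-i_XH_X, \qquad i_X=2q+r, \qquad r\in\{0,1\}.
\]
Chern classes are identified with integers by means of $H_X$ and of the
class of a line. Following Faenzi \cite{Fae14}, a {\it $k$-instanton} is a
stable vector bundle $E$ of rank $2$ on $X$ such that:
\[
c_1(E)=-r, \qquad c_2(E)=k, \qquad \HH^1(E(-q))=0.
\]
These bundles fill an open subscheme $\MI_X(k)$ of the moduli space of
stable sheaves.

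Suppose that $\HH^3(X)=0$. Then, for $i_X=4,3,2,1$ respectively, $X$ is
$\p^3$, a quadric $Q$, the Del Pezzo threefold $V_5$ of degree $5$, or a
threefold $V_{22}$ of genus $12$. Put $F^\vee=F^*(-r)$ for any vector
bundle $F$. Each of these threefolds has a full exceptional collection of
vector bundles, recalled in \S\ref{four}, of the form:
\[
\Db(X)=\langle \EE_0,\EE_1,\EE_2,\EE_3\rangle, \qquad
\EE_0=\OO_X(-q-r), \qquad \EE_1=\EE_3^\vee, \qquad \EE_2\simeq \EE_2^\vee.
\]
Let $U=\Hom(\EE_2,\EE_3)$. Take $k$ and two vector spaces $I$, $W$ as in
the next table, and an isomorphism $D:W\to W^*$ such that
$D^\tra=(-1)^{r+1}D$.
\begin{equation} \label{dims}
  \begin{array}{c||c|c|c|c}
    i_X & 4 & 3 & 2 & 1 \\
    \hline\hline
    k & \ge 1 & \ge 2 & \ge 2 & \ge 8 \\
    \dim(I) & k & k-1 & k & k-7 \\
    \dim(W) & 2k+2 & k & 4k+2 & 3k-20
  \end{array}
\end{equation}
A tensor $A\in I\ts W\ts U$ determines two maps:
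\begin{equation} \label{monad}
  C_A: \qquad I^*\ts\EE_1 \xr{DA^\tra} W^*\ts \EE_2 \xr{\ A\ } I\ts \EE_3.
\end{equation}
Let $\Qo\subset I\ts W\ts U$ be the locally closed subscheme where
$ADA^\tra=0$ and $A$ is a surjective map of sheaves. For $A\in\Qo$, the
complex $C_A$ is a monad, and we call $E_A$ its cohomology bundle. We set:
\[
\Qs=
\begin{cases}
  \Qo & \text{if $i_X\neq 2$},\\
  \{A\in\Qo \mid \text{the linear map $A:W^*\to I\ts U$ is injective}\}
  & \text{if $i_X=2$}.
\end{cases}
\]
The group:
\[
G_k=\GL(I)\times\{\eta\in \GL(W)\mid \eta^\tra D\eta=D\}
\]
acts on $\Qo$ and on $\Qs$ by $(\xi,\eta).A=\xi A\eta^\tra$, and
$-1=(-1,-1)$ acts trivially. (In \cite{Fae14}, $\xi$ is replaced by
$\xi^{-1}$, which gives the same orbits.) Our aim is to prove the
following result in a simple way.

\begin{THM} \label{main}
  Assume $\HH^3(X)=0$, and let $k,I,W,D$ be as above.
  \begin{enumerate}[i)]
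  \item \label{m1} Every $k$-instanton on $X$ is isomorphic to $E_A$ for
    some $A\in\Qo$.
  \item \label{m2} For $A\in\Qo$, the bundle $E_A$ is a $k$-instanton if
    and only if $A\in\Qs$.
  \item \label{m3} The map $A\mapsto E_A$ makes $\Qs$ a principal
    $G_k/\{\pm1\}$-bundle over $\MI_X(k)$, locally trivial in the \'etale
    topology. In particular, $\MI_X(k)$ is the geometric quotient
    $\Qs/G_k$.
  \end{enumerate}
\end{THM}

This is the main result \cite[Theorem 2]{Fae14}, with a more precise
description of the quotient map and with one correction. Namely, the
theorem is stated there with $\Qo$ in place of $\Qs$. This makes no
difference unless $X=V_5$. On $V_5$, however, the statement with $\Qo$ is
false for every $k\ge2$: some of the bundles $E_A$ are not stable, and
$\Qo$ has no geometric quotient, see Proposition \ref{counter}.

\medskip

The proof in \cite{Fae14} goes through a Beilinson-type spectral sequence,
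one threefold at a time. It requires the dual exceptional collection and a
table of sixteen cohomology groups. On $V_5$ and $V_{22}$, the table is
filled in by means of stability results for several auxiliary bundles and
of resolutions coming from helices. The quotient is then obtained by
adapting Le Potier's invariant-theoretic arguments to a larger space of
monads. Dual collections are also the tool of the extension to higher rank
by Comaschi and Faenzi, \cite[\S 7]{CF25}. For $V_5$, Kuznetsov
\cite[\S 4]{Kuz12} found the monad independently, by decomposing the
acyclic extension of an instanton with respect to an exceptional pair; see
also \cite[\S 4.2]{San14}.

Here we compute only $\Ext^\bullet(\EE_3,E)$. This takes the same few
lines on all four threefolds, because $\EE_3(-q)$ is always the
restriction of the tautological sub-bundle of a Grassmannian. Two
universal extensions then give a monad, whose middle term is a sum of
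copies of $\EE_2$ because it is orthogonal to the other three bundles. The
construction works over a base, so it provides local sections of
$\Qs\to\MI_X(k)$, and the statement on the quotient follows. Dual
collections, spectral sequences, restriction theorems and GIT-stability of
monads are not needed.

The individual techniques are classical. Building a monad by killing
cohomology is Horrocks' method, \cite{Hor64,BH78}, and Kuznetsov's
argument on $V_5$ already combines universal extensions with
orthogonality. Lemma \ref{lift} and its application to self-duality go
back to Barth and Hulek, see \cite{BH78} and \cite[Lemma II.4.1.3]{OSS80}.
The stability argument on $\p^3$ is a remark of Ferrand, extended to other
Fano threefolds by Casnati and Lopez, \cite{CL22}. We include proofs of
all these steps.

\medskip

The non-stable bundles on $V_5$ come from disjoint lines. Deforming them,
we recover as a complement the existence result \cite[Theorem 1]{Fae14}
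in index at least $2$. Here $\HH^3(X)$ is arbitrary.

\begin{THM} \label{exist}
  Let $i_X\ge3$ and $k\ge1$, or let $i_X=2$ and $k\ge2$. Then $\MI_X(k)$
  has a generically smooth irreducible component of dimension $8k-3$,
  $6k-6$, $4k-3$, for $i_X=4,3,2$ respectively. If $i_X=2$, then
  $\MI_X(1)$ is empty.
\end{THM}

For $i_X\ge3$ the proof is the usual one, by 't Hooft bundles. For
$i_X=2$, a single first-order deformation replaces the elliptic curves and
the induction through non-reflexive sheaves of \cite{Fae14}. The analogous
statement in index $1$ is due to Brambilla and Faenzi, \cite{BF08}. It is
quoted in \cite{Fae14}, and we do not reprove it.

\medskip

Section \ref{basic} lists the standard facts that we use and proves the
vanishing lemma. Parts \eqref{m1} and \eqref{m2} of Theorem \ref{main} are
proved in Section \ref{monads}, and part \eqref{m3} in Section
\ref{quotient}. Section \ref{lines}, which is not needed for Theorem
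\ref{main}, contains the proof of Theorem \ref{exist} and the example on
$V_5$.

\section{Basic material and a vanishing lemma} \label{basic}

\numberwithin{equation}{section}
\setcounter{equation}{0}

\subsection{Preliminaries}

\subsubsection{Notations and conventions}

Schemes are of finite type over $\C$, and points are closed. A sheaf is
{\it acyclic} if all its cohomology groups vanish. The transpose of a map
$u:F\to G$ of vector bundles is written $u^\tra:G^\vee\to F^\vee$.

Stability means Gieseker stability. It is implied by slope-stability and
implies slope-semistability, where the slope is $\mu=c_1/\rk$. A rank-$2$
bundle $E$ with $c_1(E)\in\{0,-1\}$ is slope-stable if and only if
$\HH^0(E)=0$. If $c_1(E)=0$, it is slope-semistable if and only if
$\HH^0(E(-1))=0$.

\subsubsection{Families of bundles}

A {\it family} over a scheme $S$ is a vector bundle $F$ on $X\times S$,
and $F_s$ is its fibre over $s\in S$. A bundle on $X$ and its pull-back to
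$X\times S$ have the same name. We use cohomology and base change in the
following form, see \cite[\S 5]{Mum70}.
\begin{itemize}
\item[(B)] Let $S$ be affine, and assume $\HH^j(F_s)=0$ for all $s$ and
  all $j\neq j_0$. Then $\HH^{j_0}(F)$ is a finitely generated projective
  $\OO(S)$-module, with fibres $\HH^{j_0}(F_s)$.
\end{itemize}
For instance, let $P$ be an exceptional bundle on $X$, and assume
$F_s\simeq P^{\oplus m}$ for all $s$. By (B), the evaluation
$\Hom(P,F)\ts_{\OO(S)}P\to F$ is an isomorphism on every fibre, so
$F\simeq P^{\oplus m}$ locally on $S$.

We also use three properties shared by all moduli spaces $M$ of stable
sheaves, see \cite[Theorem 1.21]{Sim94} and
\cite[Corollary 4.3.5 and \S 4.6]{HL97}.
\begin{itemize}
\item[(M1)] \'Etale locally on $M$, there is a universal family.
\item[(M2)] Two families of stable sheaves that induce the same morphism
  $S\to M$ are isomorphic locally on $S$.
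\item[(M3)] The endomorphisms of a family of stable sheaves over $S$ are
  the multiplications by functions on $S$.
\end{itemize}

\subsubsection{The four threefolds with trivial intermediate Jacobian}
\label{four}

Until the end of Section \ref{quotient} we assume $\HH^3(X)=0$. Let $\sS$
be the spinor bundle on $Q$. Let $\sU$ be the tautological sub-bundle on
$V_5\subset\bG(2,5)$ or on $V_{22}\subset\bG(3,7)$, and let $\EE$ be
Mukai's bundle of rank $2$ on $V_{22}$. These four bundles have $c_1=-1$,
and $c_2=1,2,10,7$ respectively. The bundles $\EE_j$, and their invariants,
are:
\[
\begin{array}{c|c||c|c|c||c|c}
  X & H_X^3 & \EE_1 & \EE_2 & \EE_3 & \text{ranks} & \ch_2 \\
  \hline\hline
  \p^3   & 1  & \OO_X(-1) & \OO_X & \OO_X(1) & 1,1,1 & 1/2,\,0,\,1/2 \\
  Q      & 2  & \OO_X(-1) & \sS   & \OO_X    & 1,2,1 & 1,\,0,\,0 \\
  V_5    & 5  & \sU       & \OO_X & \sU^*    & 2,1,2 & 1/2,\,0,\,1/2 \\
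  V_{22} & 22 & \sU^*(-1) & \EE   & \sU      & 3,2,3 & 12,\,4,\,1
\end{array}
\]
Since $\EE_2$ is trivial for $r=0$, and has rank $2$ and determinant
$\OO_X(-1)$ for $r=1$, we can fix an isomorphism:
\[
\theta:\EE_2^\vee\to\EE_2, \qquad \theta^\tra=(-1)^r\theta.
\]

The bundle $\sT=\EE_3(-q)$ equals $\OO_X(-1)$ in the first two rows and
$\sU$ in the last two. It is acyclic and, setting $V=\HH^0(\sT^*)^*$, it
sits in the tautological exact sequence of vector bundles:
\begin{equation} \label{taut}
  0\to\sT\to V\ts\OO_X\to\sR\to0.
\end{equation}
By the definition of $V$ we have $\HH^0(\sR^*)=0$. The ranks of
$(\sT,\sR)$ are $(1,3)$, $(1,4)$, $(2,3)$, $(3,4)$ in the four rows, so:
\begin{equation} \label{ranks}
  i_X\rk(\sT)>2, \qquad i_X\rk(\sR)>2.
\end{equation}

That $(\EE_0,\ldots,\EE_3)$ is a full exceptional collection means that it
generates $\Db(X)$ and that:
\begin{equation} \label{exc}
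  \Ext^\bullet(\EE_j,\EE_j)=\C, \qquad
  \Ext^\bullet(\EE_j,\EE_l)=0 \quad \text{for $j>l$}.
\end{equation}
This is part of the setting of Theorem \ref{main}, and is due to
Beilinson, Kapranov, Orlov and Kuznetsov, \cite{Bei78,Kap88,Orl91,Kuz96}.
(For $i_X\le2$, the collection is recorded in \cite[\S 4.1]{Kuz09} as
$(\sR(-1),\EE_1,\EE_2,\OO_X(q))$. To get ours, move the first term to the
right end, where it becomes $\sR(q)$, mutate it through $\OO_X(q)$ by
\eqref{taut}, and move $\OO_X(q)$ to the left end.)

\subsection{The vanishing lemma}

\begin{dfn}
  A {\it weak $k$-instanton} is a slope-semistable bundle $E$ of rank $2$,
  with $c_1(E)=-r$ and $c_2(E)=k$, such that $E(-q)$ is acyclic.
\end{dfn}

If $E$ has rank $2$ and $c_1(E)=-r$, then $E\simeq E^\vee$. So $F=E(-q)$
satisfies:
\begin{equation} \label{F}
  F\simeq F^*\ts\omega_X, \qquad \mu(F)=-i_X/2, \qquad
  \HH^\bullet(F)\simeq\Ext^\bullet(E,\EE_0).
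\end{equation}
An instanton is a weak instanton: $\HH^0(F)$ vanishes by stability,
$\HH^1(F)$ by definition, and the other two groups by Serre duality.

\begin{lem} \label{vanish}
  If $E$ is a weak instanton, then $\Ext^j(\EE_3,E)=0$ for $j\neq1$.
\end{lem}

\begin{proof}
  Let $K$ be $\sT$ or $\sR^*$. This is a sub-bundle of a trivial bundle,
  with $c_1(K)=-1$ and $\HH^0(K)=0$. A standard argument shows that such a
  bundle is slope-semistable. Indeed, let $N\subset K$ be a saturated,
  hence reflexive, subsheaf of rank $m>0$. A suitable projection of the
  trivial bundle gives an injection $N\to\OO_X^{\oplus m}$. If
  $c_1(N)\ge0$, its determinant is a non-zero constant, so the injection
  is an isomorphism in codimension $1$, and then everywhere. This
  contradicts $\HH^0(K)=0$. Hence $\mu(N)\le-1/m\le\mu(K)$.

  Put $F=E(-q)$. By \eqref{ranks} we have $\mu(K)>\mu(F)$, so
  $\Hom(K,F)=0$. In other words:
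  \[
  \Hom(\EE_3,E)=\Hom(\sT,F)=0, \qquad \HH^0(F\ts\sR)=0.
  \]
  The first equality is the case $j=0$. Next, Serre duality and the
  sequence \eqref{taut}, tensored with the acyclic bundle $F$, give:
  \[
  \Ext^j(\EE_3,E)^*\simeq\HH^{3-j}(F\ts\sT)\simeq\HH^{2-j}(F\ts\sR),
  \]
  and the last group vanishes for $j\ge2$.
\end{proof}

\section{Monads via universal extensions} \label{monads}

\subsection{Morphisms of monads}

Let $S$ be an affine scheme. By a {\it monad} over $S$ we mean a complex
on $X\times S$:
\[
C: \qquad C_1\xr{a}C_2\xr{b}C_3,
\]
where $C_j$ is a direct sum of copies of $\EE_j$, the map $a$ is the
inclusion of a sub-bundle, and $b$ is surjective. Its cohomology
$E=\ker(b)/\im(a)$ is a vector bundle. The transposed complex $C^\vee$ is
again a monad, and its cohomology is canonically $E^\vee$. Note that
\eqref{exc} holds on $X\times S$, with $\C$ replaced by $\OO(S)$.

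\begin{lem} \label{lift}
  Let $C$ and $C'$ be monads over $S$, with cohomology $E$ and $E'$. Then
  every map $f:E\to E'$ is induced by a unique morphism of complexes
  $C\to C'$. In particular, isomorphisms lift to isomorphisms.
\end{lem}

\begin{proof}
  Let $K=\ker(b)$ and $K'=\ker(b')$. By \eqref{exc} we have
  $\Ext^\bullet(K,C_1')=0$, so the composition $K\to E\to E'$ has a unique
  lift $K\to K'$. Since $\Ext^\bullet(C_3,C_2')=0$, this lift has a unique
  extension $f_2:C_2\to C_2'$. The map $f_2$ sends $K$ into $K'$ and
  $\im(a)$ into $\im(a')$, so it determines the other two components.
\end{proof}

If the cohomology $E$ of a monad
$\EE_1^{\oplus n}\to\EE_2^{\oplus w}\to\EE_3^{\oplus n}$ has rank $2$,
then $c_1(E)=-r$ and $\ch_2(E)=rH_X^3/2-c_2(E)$. By additivity of $\rk$
and $\ch_2$, the table of \S\ref{four} shows that the conditions
$\rk(E)=2$, $c_2(E)=k$ read:
\[
(w,k)=(2n+2,\,n), \quad (n+1,\,n+1), \quad (4n+2,\,n), \quad (3n+1,\,n+7),
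\]
for $i_X=4,3,2,1$ respectively. Comparing with \eqref{dims}, we get:
\begin{equation} \label{numerics}
  \rk(E)=2,\ c_2(E)=k \qquad\Longleftrightarrow\qquad
  n=\dim(I),\ w=\dim(W).
\end{equation}

\subsection{The monad of a family of instantons}

The first map in \eqref{monad} is, by definition, $\Delta A^\tra$, where:
\[
\Delta=D\ts\theta:(W^*\ts\EE_2)^\vee\to W^*\ts\EE_2, \qquad
\Delta^\tra=-\Delta.
\]
An $S$-valued point $A\in\Qo(S)$ defines in the same way a monad $C_A$ and
a family $E_A$ over $S$. The case $S=\operatorname{Spec}(\C)$ of the next
result gives part \eqref{m1} of Theorem \ref{main}.

\begin{prop} \label{build}
  Let $E$ be a family of weak $k$-instantons over a scheme $S$. Then,
  \'etale locally on $S$, there is $A\in\Qo(S)$ such that $E\simeq E_A$.
\end{prop}

\begin{proof}
  We take $S$ affine and shrink it when needed. By (B) we may assume
  $\det(E)\simeq\OO_X(-r)$, so that there is an isomorphism
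  $\kappa:E^\vee\to E$ with $\kappa^\tra=-\kappa$.

  \begin{step}[\it Two universal extensions]
    By Lemma \ref{vanish} and (B), we may assume that $\Ext^1(\EE_3,E)$ is
    a free $\OO(S)$-module, say of rank $n$. A basis of it defines an
    extension:
    \[
    0\to E\to N\to\EE_3^{\oplus n}\to0.
    \]
    By \eqref{exc} and by transposition we have, both over $S$ and on each
    fibre:
    \[
    \Ext^\bullet(N,\EE_1)\simeq\Ext^\bullet(E,\EE_1)
    \simeq\Ext^\bullet(\EE_3,E).
    \]
    So the same basis defines a second extension:
    \[
    0\to\EE_1^{\oplus n}\to B\to N\to0.
    \]
    The family $E$ is the cohomology of the resulting complex:
    \[
    C: \qquad \EE_1^{\oplus n}\xr{a}B\xr{b}\EE_3^{\oplus n}.
    \]
  \end{step}

  \begin{step}[\it The middle term]
    Let $s\in S$. By (B), our basis restricts to a basis over $s$. This
    says that the connecting maps:
    \[
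    \Hom(\EE_3,\EE_3^{\oplus n})\to\Ext^1(\EE_3,E_s), \qquad
    \Hom(\EE_1^{\oplus n},\EE_1)\to\Ext^1(N_s,\EE_1)
    \]
    are bijective. In view of Lemma \ref{vanish}, we get
    $\Ext^\bullet(\EE_3,N_s)=0$ and $\Ext^\bullet(B_s,\EE_1)=0$. The first
    equality and \eqref{exc} give $\Ext^\bullet(\EE_3,B_s)=0$. Also, $B_s$
    is an iterated extension of copies of $\EE_1$, $E_s$ and $\EE_3$, so
    $\Ext^\bullet(B_s,\EE_0)=0$ by \eqref{exc} and \eqref{F}. Since the
    collection is full, we obtain:
    \[
    B_s\in{}^\perp\langle\EE_0,\EE_1\rangle\cap\langle\EE_3\rangle^\perp
    =\langle\EE_2\rangle.
    \]
    Thus the bundle $B_s$ is a direct sum of copies of $\EE_2$. By (B) we
    may assume $B=\EE_2^{\oplus w}$. So $C$ is a monad, and
    \eqref{numerics} gives $n=\dim(I)$, $w=\dim(W)$.
  \end{step}

  \begin{step}[\it Self-duality]
    By Lemma \ref{lift}, $\kappa$ lifts to an isomorphism
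    $(\alpha,\beta,\gamma):C^\vee\to C$. Its transpose lifts
    $\kappa^\tra=-\kappa$, so $\beta^\tra=-\beta$ by uniqueness. As
    $\EE_2$ is simple, we have $\beta=D'\ts\theta$, where $D'$ is an
    invertible matrix over $\OO(S)$ with $(D')^\tra=(-1)^{r+1}D'$.
    Locally on $S$ such a form has a symplectic basis if $r=0$. If $r=1$,
    it has an orthonormal basis once we adjoin square roots of some units,
    which is an \'etale cover. So we may identify $(B,\beta)$ with
    $(W^*\ts\EE_2,\Delta)$. Put $A=b$. The equality $a\alpha=\beta b^\tra$
    now reads $a\alpha=\Delta A^\tra$. Hence $A\in\Qo(S)$ and
    $E\simeq E_A$. \qedhere
  \end{step}
\end{proof}

\subsection{The cohomology of a self-dual monad}

For $A\in\Qo(S)$, the maps of $C_A^\vee$ are $A^\tra$ and $-A\Delta$.
Hence $(1,\Delta,-1)$ is an isomorphism $C_A^\vee\to C_A$, which is the
opposite of its transpose. It induces an isomorphism:
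\[
\kappa_A:E_A^\vee\to E_A, \qquad \kappa_A^\tra=-\kappa_A.
\]

\begin{proof}[Proof of Theorem \ref{main}, part \eqref{m2}]
  Let $A$ be a point of $\Qo$ and put $E=E_A$. By \eqref{numerics}, $E$
  has rank $2$, $c_1(E)=-r$ and $c_2(E)=k$. By \eqref{exc} we have
  $\Ext^\bullet(E,\EE_0)=0$, so $E(-q)$ is acyclic by \eqref{F}. It
  remains to decide when $E$ is stable.

  The line bundle $\OO_X(-r)$ is $\EE_2$ if $r=0$, and is $\EE_0$ or
  $\EE_1$ if $r=1$. Therefore
  $\HH^\bullet(\EE_1)=\Ext^\bullet(\EE_3,\OO_X(-r))=0$, which gives:
  \[
  \HH^0(E)\simeq
  \ker\big(A:W^*\ts\HH^0(\EE_2)\to I\ts\HH^0(\EE_3)\big).
  \]
  If $r=1$, then $\HH^0(\EE_2)\simeq\Hom(\EE_2,\OO_X(-1))=0$, so $E$ is
  stable.

  Let $r=0$, so that $\HH^0(E)$ is the kernel of $A:W^*\to I\ts U$. If
  this kernel is zero, then $E$ is stable. Assume it is not. We must show
  that $E$ is not stable and that $X=V_5$. We have $\HH^0(E(-1))=0$: on
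  $V_5$ because $q=1$, and on $\p^3$ because
  $\HH^0(\EE_2(-1))=\HH^1(\EE_1(-1))=0$. So a non-zero section of $E$
  vanishes on a curve $Z$ of degree $k>0$, and we have:
  \[
  0\to\OO_X\to E\to\sI_Z\to0.
  \]
  The subsheaf $\OO_X$ destabilizes $E$. Further, $\OO_X(-q)$ and $E(-q)$
  are acyclic, hence so is $\OO_Z(-q)$. For an integral curve
  $Y\subset Z$, the group $\HH^1(\OO_Y(-q))$ is a quotient of
  $\HH^1(\OO_Z(-q))=0$, so:
  \[
  0\le\chi(\OO_Y(-q))=1-p_a(Y)-q\deg(Y).
  \]
  This rules out $q=2$, so $X=V_5$.
\end{proof}

\section{The moduli space as a geometric quotient} \label{quotient}

Let $S$ be affine and let $A,A'\in\Qo(S)$. We call {\it isometry} an
isomorphism $f:E_{A'}\to E_A$ such that $f\kappa_{A'}f^\tra=\kappa_A$.

\begin{lem} \label{isometry}
  Sending $(\xi,\eta)$ to the map induced by
  $(\xi^\tra,\eta^\tra,\xi^{-1}):C_{A'}\to C_A$ gives a bijection from
  $\{g\in G_k(S)\mid g.A=A'\}$ to the set of isometries $E_{A'}\to E_A$.
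\end{lem}

\begin{proof}
  By Lemma \ref{lift}, isometries correspond to isomorphisms
  $(f_1,f_2,f_3):C_{A'}\to C_A$ that preserve $(1,\Delta,-1)$, that is,
  such that $f_1f_3^\tra=1$ and $f_2\Delta f_2^\tra=\Delta$. The $f_j$ are
  matrices over $\OO(S)$, because the $\EE_j$ are simple. Writing
  $f_3=\xi^{-1}$ and $f_2=\eta^\tra$, the two conditions become
  $f_1=\xi^\tra$ and $\eta^\tra D\eta=D$. Such a triple commutes with the
  second maps of the monads if and only if $A'=\xi A\eta^\tra$. It then
  commutes with the first maps too, since
  $\eta^\tra D(A')^\tra=\eta^\tra D\eta A^\tra\xi^\tra=DA^\tra\xi^\tra$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part \eqref{m3}]
  By part \eqref{m2}, the cohomology of the tautological monad over $\Qs$
  is a family of $k$-instantons. It defines a morphism
  $\pi:\Qs\to\MI_X(k)$, which is $G_k$-invariant by Lemma \ref{isometry}.
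  We check three properties.

  First, $\pi$ has sections \'etale locally. Indeed, Proposition
  \ref{build} applied to the families of (M1) gives morphisms to $\Qo$,
  and these land in the open subscheme $\Qs$ by part \eqref{m2}.

  Second, if $A,A'\in\Qs(S)$ and $\pi(A)=\pi(A')$, then \'etale locally
  $A'=g.A$ for some $g\in G_k(S)$. Indeed, by (M2) there is locally an
  isomorphism $f:E_{A'}\to E_A$. Both $f\kappa_{A'}f^\tra$ and $\kappa_A$
  are nowhere vanishing sections of the line bundle $(\wedge^2E_A)(r)$, so
  $f\kappa_{A'}f^\tra=\lambda\kappa_A$ for a unit $\lambda\in\OO(S)$. After
  adjoining $\sqrt\lambda$, the map $f/\sqrt\lambda$ is an isometry, and
  Lemma \ref{isometry} provides $g$.

  Third, the stabilizer of $A\in\Qs(S)$ is $\{\pm1\}$. Indeed, by (M3) the
  isometries of $E_A$ are the functions $\lambda$ with $\lambda^2=1$, and
  we apply Lemma \ref{isometry} again.

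  Now let $S\to\MI_X(k)$ be an \'etale cover that lifts to
  $\sigma:S\to\Qs$. By the last two properties, the morphism:
  \[
  (G_k/\{\pm1\})\times S\to\Qs\times_{\MI_X(k)}S, \qquad
  (g,s)\mapsto(g.\sigma(s),s),
  \]
  is surjective and injective as a map of sheaves for the \'etale
  topology. It is therefore an isomorphism, so $\pi$ is a principal
  bundle. Being a geometric quotient is an \'etale-local condition on the
  base, and it holds for a trivial bundle. So it holds for $\pi$.
\end{proof}

As $\pi$ is smooth, the theorem remains true if $\Qs$ and $\MI_X(k)$ are
both given their reduced structure.

\section{Bundles associated with disjoint lines} \label{lines}

\subsection{Existence of instantons in index at least 2}

In this subsection $X$ has index $i=i_X\ge2$, and $\HH^3(X)$ is arbitrary.
A line is a smooth rational curve of degree $1$. There is a line in $X$
with globally generated normal bundle: this is clear for $i\ge3$, while
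for $i=2$ a general line has trivial normal bundle, see
\cite[Lemma 2.2.6]{KPS18} and \cite[\S 4]{Pro26}. A general deformation of
such a line avoids any given curve, \cite[Proposition II.3.7]{Kol96}. So
we can choose a disjoint union $Z$ of such lines. We take $k+1$ lines if
$i=4$, and $k$ lines otherwise.

The normal bundle $\cN$ of $Z$ has determinant $\OO_Z(i-2)$, and
$\HH^2(\OO_X(2-i))=0$. Under these conditions the Hartshorne-Serre
correspondence, \cite[Theorem 1.1]{Arr07}, gives a rank-$2$ bundle of
determinant $\OO_X(i-2)$, with a section $\sigma$ whose zero scheme is $Z$.
Writing this bundle as $F(i-1)$, we have:
\begin{equation} \label{serre}
  0\to\OO_X(1-i)\xr{\sigma}F\to\sI_Z(-1)\to0, \qquad F|_Z\simeq\cN(1-i).
\end{equation}
The sheaves $\OO_X(1-i)$, $\OO_X(-1)$ and $\OO_Z(-1)$ are acyclic, hence
so is $F$. The bundle $E_Z=F(q)$ has $c_1=-r$ and $c_2=k$. If $i\ge3$,
then $\HH^0(E_Z)=\HH^0(\sI_Z(q-1))=0$, so $E_Z$ is a $k$-instanton. If
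$i=2$, then $E_Z$ is a weak $k$-instanton, with:
\[
\HH^0(E_Z)=\C\sigma, \qquad \hh^1(E_Z)=\hh^1(\sI_Z)=k-1.
\]
These last bundles are known, see \cite[\S 1]{ACG21} and
\cite[\S 4]{CL22}. The idea of deforming bundles with a section to stable
ones is used in \cite{BF11,ACG21}, for bundles coming from conics on
threefolds of index $1$.

\begin{proof}[Proof of Theorem \ref{exist}]
  For $t\ge0$ we have $\HH^1(\OO_Z(t-1))=0$, so \eqref{serre} gives
  $\HH^2(F(t))=0$. The group $\Ext^3(\OO_Z(-1),F)$ is dual to
  $\HH^0(\cN^*(-2))=0$. Hence the outer terms of the exact sequence:
  \[
  \HH^2(F(1))\to\Ext^2(\sI_Z(-1),F)\to\Ext^3(\OO_Z(-1),F)
  \]
  vanish, and so does the middle one. Applying $\Hom(-,F)$ to
  \eqref{serre}, we deduce that $\Ext^2(F,F)=0$, and that the following map
  is surjective:
  \[
  \Ext^1(F,F)\to\HH^1(F(i-1)), \qquad \epsilon\mapsto\epsilon\circ\sigma.
  \]
  For $i\ge3$, we have thus found a $k$-instanton $E=E_Z$ with
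  $\Ext^2(E,E)=0$.

  Let $i=2$ and $k\ge2$. As $\HH^1(E_Z)\neq0$, we can choose $\epsilon$
  with $\epsilon\circ\sigma\neq0$. This means that $\sigma$ does not lift
  to the first-order deformation of $E_Z$ given by $\epsilon$. Since $E_Z$
  is unobstructed, this deformation extends to a family $(E_t)$ over a
  smooth pointed curve $(T,0)$, with $E_0=E_Z$. If $\hh^0(E_t)$ were equal
  to $1$ in a neighborhood of $0$, then $\sigma$ would extend to the
  family by Grauert's theorem. So, by semicontinuity, for $t\neq0$ near
  $0$ the bundle $E_t$ has no sections, $E_t(-1)$ is acyclic and
  $\Ext^2(E_t,E_t)=0$. Again we have a $k$-instanton $E=E_t$ with
  $\Ext^2(E,E)=0$.

  In all cases, stability gives $\Hom(E,E)=\C$ and $\Ext^3(E,E)=0$. So
  $\MI_X(k)$ is smooth at $E$, and by Riemann-Roch its dimension there is:
  \[
  1-\chi(E,E)=\frac i2\,(4k-rH_X^3)-3,
  \]
  which is the required number.

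  Finally, let $E$ be any $k$-instanton, with $i=2$. We argue as in
  \cite[\S 3.1]{Kuz12}. Three general sections of $\OO_X(1)$ vanish on a
  finite scheme. Tensoring their Koszul complex with $E$, and using
  $\HH^2(E(-1))=0$ and $\HH^3(E(-2))\simeq\HH^0(E)^*=0$, we get
  $\HH^2(E)=0$. Hence $2-k=\chi(E)\le0$.
\end{proof}

\subsection{Non-stable monads on the Del Pezzo threefold of degree 5}

We can now justify the presence of $\Qs$ in Theorem \ref{main}.

\begin{prop} \label{counter}
  Let $X=V_5$ and $k\ge2$. Then there is $A\in\Qo$ such that $E_A$ is not
  stable, and the action of $G_k$ on $\Qo$ has no geometric quotient.
\end{prop}

\begin{proof}
  Near $t=0$, the family $(E_t)$ of the previous proof consists of weak
  $k$-instantons. By Proposition \ref{build}, after replacing $T$ by an
  \'etale neighborhood of $0$, there is a morphism $t\mapsto A_t$ from $T$
  to $\Qo$ with $E_{A_t}\simeq E_t$. The bundle $E_{A_0}\simeq E_Z$ is
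  destabilized by $\OO_X$, which proves the first claim.

  The composition $\nu:E_Z\to\sI_Z\to\OO_X\to E_Z$ is non-zero and
  $\nu^2=0$. For $\lambda\in\C$, the automorphism $1+\lambda\nu$ has
  determinant $1$, so it is an isometry. By Lemma \ref{isometry}, the
  stabilizer of $A_0$ is infinite. For $t\neq0$ near $0$, on the other
  hand, $A_t$ lies in $\Qs$ and has finite stabilizer. So the dimension of
  the orbit of $A_t$ drops at $t=0$. Since fibre dimension is upper
  semicontinuous, the orbits in $\Qo$ cannot be the fibres of a morphism.
\end{proof}

\begin{rmk}
  In the proof of \cite[Proposition 3.2]{Fae14}, a non-zero map
  $E_A\to\OO_X$ is taken to be surjective because it is induced by a map
  $W^*\ts\OO_X\to\OO_X$. For $E_Z$, the image is $\sI_Z$. The descriptions
  by nets of quadrics in \cite[Theorem 4]{Fae14} and
  \cite[Theorem 4.7]{Kuz12} are not affected by this example. They require
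  the skew-symmetric form induced by $A$ and $D$ on $I^*\ts U^*$ to have
  rank $4k+2$, and this is equivalent to the injectivity of
  $A:W^*\to I\ts U$.
\end{rmk}

\end{document}
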